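\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\begin{document}

\title{Optimal Bounds on the Effects of Repeated Axion Kination Eras on Primordial Gravitational Waves After the Electroweak Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly a sequence of kination eras can amplify the inflationary gravitational wave background. It has been proposed that an axion coupled to the Higgs undergoes many such eras after the electroweak breaking, each multiplying the spectrum by a rising power law. We let the total equation of state parameter $w$ be an arbitrary function of time, and we do not use the horizon crossing approximation. Our main result is that if $w\leq w_*$, with $1/3\leq w_*\leq 1$, the spectrum is bounded at every frequency by that of one uninterrupted era with $w=w_*$ which ends at the same Hubble rate. This holds for any number of eras, including resonant sequences and intervals of accelerated expansion, and the uninterrupted era is the only maximizer. We also prove that the amplification factor obeys $\ln S\leq 1.2172\ldots\times\int\max(3w-1,0)\,d\ln a$, with the best possible constant, and that it satisfies two exact sum rules. These results replace the product of power laws, which violates them by large factors. No sequence of eras between the electroweak breaking and nucleosynthesis which respects $|w|\leq1$ and the second law can raise the signal at $0.1\,$Hz more than about $0.5\%$ above the standard plateau. Large effects remain possible in the nHz to $\mu$Hz range, where we exhibit a history that approaches the bound.
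\end{abstract}

\maketitle

\section{Introduction}

The space interferometers LISA, DECIGO and BBO \cite{LISA,DECIGO,BBO} are designed for frequencies at which the inflationary tensor modes entered the horizon long before nucleosynthesis. For most inflationary models the expected signal is weak, so it matters a great deal whether the later expansion can amplify it. An era in which the total equation of state (EoS) parameter $w$ exceeds $1/3$ does so, by giving the spectrum a blue tilt \cite{Giovannini,BoyleSteinhardt,BoyleBuonanno,FigueroaTanin}.

The axion is a natural source of such an era. A rotating axion can produce one kination era inside the radiation era \cite{Co,Gouttenoire}, whose duration is limited by the growth of fluctuations \cite{Eroncel}. Oikonomou \cite{Oikonomou} proposed that higher dimensional couplings to the Higgs lead instead to a recurring series of short kination eras, starting at the electroweak breaking. In that work each era contributes a power law factor to the spectrum, and two or three eras with $w=1/2$ bring $R^2$ inflation within the reach of DECIGO and BBO. The mechanism was developed further in Refs.~\cite{OikonomouLater}.

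The available calculations treat one expansion history, or one family of histories, at a time. The horizon crossing approximation gives general estimates \cite{BoyleSteinhardt,BoyleBuonanno}. Bessel functions can be matched across sudden transitions \cite{WatanabeKomatsu,FigueroaTanin}, and this was done for multiple eras of constant $w$ in Ref.~\cite{Soman}. A closed form template for an era of finite duration is given in Ref.~\cite{Barenboim}, and smooth histories are studied in Refs.~\cite{Berger,Konings}. These works already show that a finite era leaves a step in the spectrum, and not a power law which grows indefinitely. They do not determine the largest signal that an unspecified sequence of eras can produce. The horizon crossing approximation cannot settle this either, since an oscillating expansion rate can resonate with modes inside the horizon \cite{YeSilvestri}, and since a mode may cross the horizon many times.

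In this article we solve this extremal problem. We prove that, for a given ceiling on $w$, a single uninterrupted era is optimal at all frequencies at once, Eq.~(\ref{envelope}). We then bound the amplification by the total duration of the stiff eras, Eq.~(\ref{duration}), and by the energy available to them, Eq.~(\ref{energy}). We apply these bounds to the Higgs portal axion, and finally we derive two sum rules for the spectrum. To our knowledge the bounds are new, as are the sum rules for the post-inflationary transfer function. Two of our tools are classical, namely the amplitude and phase variables of Pr\"ufer \cite{Prufer} and the trace formulas of scattering theory \cite{Buslaev}. An amplitude and phase parametrization of the tensor modes appears in Ref.~\cite{Berger}. Scattering theory has been applied to the generation of perturbations during inflation \cite{Habib,Boyanovsky,Mastache} and to cosmological particle production \cite{Schmidt}.

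\section{The Higgs Portal Axion and an Arbitrary Sequence of Kination Eras}

In the model of Ref.~\cite{Oikonomou}, the axion potential after the electroweak breaking is
\begin{equation}\label{potential}
\mathcal V(\phi)=m_a^2f_a^2\left(1-\cos\frac{\phi}{f_a}\right)-c_6\frac{v^2\phi^4}{M^2}+c_8\frac{v^2\phi^6}{M^4}\,,
\end{equation}
where $v\simeq246\,$GeV, $M=20$--$100\,$TeV, and $c_6$, $c_8$ are Wilson coefficients. The last two terms create a new minimum. The axion is argued to roll to this minimum and to return to the origin repeatedly. For eras associated with the wavenumbers $k_j$, the spectrum at higher wavenumbers is then multiplied by
\begin{equation}\label{product}
S_{\rm prod}(k)=\prod_j\left(\frac{k}{k_j}\right)^{\beta(w)},\qquad \beta(w)=2\,\frac{3w-1}{3w+1}\,.
\end{equation}
We shall not need to decide whether this cycle takes place. A homogeneous axion affects the tensor modes only through $w$, and we shall leave $w$ arbitrary.

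We assume general relativity after inflation, a flat expanding background, and linear tensor modes without anisotropic stress. A prime denotes a derivative with respect to the conformal time $\tau$, and $\mathcal H=a'/a=aH$, $N=\ln a$. By a \emph{history} we mean a bounded, piecewise continuous $w(\tau)$ with two properties. It equals a constant $w_0>-1/3$ on an initial interval, with $a\to0$ as $\tau\to0$, and it equals $1/3$ after some time $\tau_e$. We write $k_e=\mathcal H(\tau_e)$.

The mode function obeys $h''+2\mathcal Hh'+k^2h=0$. We take the solution which is regular at $\tau=0$, with $h(0)=1$, as appropriate for modes far outside the horizon at the end of inflation. Let
\begin{equation}
z=k\tau\,,\qquad x=\frac{k}{\mathcal H}\,,\qquad q=\frac{1+3w}{2}\,,
\end{equation}
and let a dot denote $d/dz$. The mode equation and the Friedmann equations give
\begin{equation}\label{system}
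\dot h=p\,,\qquad \dot p=-h-\frac{2p}{x}\,,\qquad \dot x=q\,,\qquad dN=\frac{dz}{x}\,.
\end{equation}
On the initial interval,
\begin{equation}\label{initial}
x=q_0z\,,\qquad h=1+O(z^2)\,,\qquad p=-\frac{x}{2+q_0}+O(z^3)\,.
\end{equation}
We define an amplitude $A>0$ and a continuous phase $\psi$ by
\begin{equation}\label{Adef}
h+xp=A\cos\psi\,,\qquad xh=A\sin\psi\,,
\end{equation}
so that $A\to1$ and $\psi\to0$ as $z\to0$. After $\tau_e$ the amplitude is constant and $h=A\sin(z+{\rm const})/x$. The amplification factor is therefore
\begin{equation}
S(k)=A^2(\tau_e)\,,
\end{equation}
and $S=1$ for pure radiation. For modes which are deep inside the horizon before any later departure from radiation domination, the present spectrum is
\begin{equation}\label{omega}
\Omega_{\rm gw}(k)=\frac{\Omega_r\,\mathcal G_e}{24}\,\mathcal P_T(k)\,S(k)\,.
\end{equation}
Here $\Omega_r$ is the present radiation fraction, $\mathcal P_T$ is the primordial tensor spectrum, and $\mathcal G_e$ is the usual factor for the change of the relativistic degrees of freedom after $\tau_e$ \cite{WatanabeKomatsu}.

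\subsection{Exact Amplitude and Phase Description of the Tensor Modes}

Differentiating Eq.~(\ref{Adef}) and using Eq.~(\ref{system}), we obtain
\begin{equation}\label{Apsi}
\frac{d\ln A^2}{dN}=(3w-1)\,W\,,\qquad W=1-\frac{\sin2\psi}{2x}\,,\qquad \dot\psi=1+(q-1)\frac{h^2}{A^2}\,.
\end{equation}
Thus $\ln S=\int(3w-1)W\,dN$ exactly. We also need polar coordinates in the $(h,p)$ plane, $h=R\cos\theta$ and $p=-R\sin\theta$, which start from $R=1$, $\theta=0$ and obey
\begin{equation}\label{Rtheta}
\frac{\dot R}{R}=-\frac{2\sin^2\theta}{x}\,,\qquad \dot\theta=1-\frac{\sin2\theta}{x}\,.
\end{equation}
It follows that $|h|\leq R\leq1$. Also $\theta>0$ for all $z>0$, because $\theta\simeq x/(2+q_0)$ initially and $\dot\theta=1$ whenever $\sin\theta=0$. Since $\sin2\psi/(2x)=h(h+xp)/A^2$, the function $W$ can be written as
\begin{equation}\label{Wtheta}
W=\frac{xR^2}{A^2}\left(x-\frac12\sin2\theta\right).
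\end{equation}
The quantity $E=x-\sin2\theta$ is positive at small $z$, and it obeys the linear equation $\dot E=q-(2\cos2\theta/x)E$. It stays positive if the source $q$ is positive. Hence
\begin{equation}\label{positive}
x>\sin2\theta\,,\qquad \dot\theta>0\,,\qquad W>0\qquad\text{if $q>0$ at all times.}
\end{equation}
Two quantities will recur below,
\begin{equation}
L=\int\max(3w-1,0)\,dN\,,\qquad \sigma=\max_{t>0}\left(-\frac{\sin t}{t}\right)=0.2172\ldots\,,
\end{equation}
where the maximum is attained at $t=4.4934\ldots$. For stiff eras with parameters $w_j$ which last $\Delta N_j$ $e$-foldings, $L=\sum_j(3w_j-1)\Delta N_j$.

\subsubsection{Kination Eras Separated by Radiation Eras}

Let us first consider the histories envisaged in Ref.~\cite{Oikonomou}, for which $w\geq1/3$. By Eqs.~(\ref{Apsi}) and (\ref{positive}), $A$ does not decrease, so $A\geq1\geq|h|$. Then $1\leq\dot\psi\leq q$, which integrates to $z\leq\psi\leq x$. When $\sin2\psi$ is negative we have $-\sin2\psi/(2x)\leq-\sin2\psi/(2\psi)\leq\sigma$. We have thus shown that
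\begin{equation}\label{window}
A\geq1\,,\qquad z\leq\psi\leq x\,,\qquad 0<W\leq1+\sigma\qquad\text{if $w\geq1/3$ at all times.}
\end{equation}
Suppose in addition that $w_0=1/3$ and $w\leq w_*$. Let $\beta_*=\beta(w_*)$, and let $k_b$ be the value of $\mathcal H$ when the first stiff era begins. Then, for any number of eras and every $k>0$,
\begin{align}
&\left|\,\ln S-\int(3w-1)\left(1-\frac{\sin2x}{2x}\right)dN\,\right|\leq\frac{L^2}{4}\,,\label{short}\\
&|\ln S-L|\leq\frac{\beta_*k_b}{2k}\,,\label{plateau}\\
&0\leq\ln S\leq L+\frac{\beta_*}{\pi}\,.\label{overshoot}
\end{align}

To prove Eq.~(\ref{short}), let $\ell$ be the part of $L$ accumulated up to a given time. Since $x$ increases,
\begin{equation}
0\leq x-\psi\leq x-z=\int(q-1)\,x\,dN\leq\frac{x\ell}{2}\,.
\end{equation}
Replacing $\psi$ by $x$ therefore changes $W$ by at most $\ell/2$, and the total error is at most $\int_0^L\ell\,d\ell/2=L^2/4$. For the other two statements we use $(3w-1)dN=\beta(w)\,dx/x$, which gives
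\begin{equation}
\ln S-L=-\int\beta(w)\,\frac{\sin2\psi}{2x^2}\,dx\,,\qquad 0\leq\beta(w)\leq\beta_*\,.
\end{equation}
Only $x\geq k/k_b$ contributes, and this gives Eq.~(\ref{plateau}). A positive contribution requires $x\geq\psi>\pi/2$, and this gives Eq.~(\ref{overshoot}).

Equation (\ref{short}) is the replacement of Eq.~(\ref{product}) for short eras, with an error bound which is uniform in frequency. Equation (\ref{plateau}) controls the approach to the familiar plateau $e^L$. Equation (\ref{overshoot}) shows that no timing of the eras, resonant or otherwise, lifts the spectrum above this plateau by more than $14\%$ for $w_*=1/2$, or $38\%$ for $w_*=1$.

\subsection{Comparison with a Single Uninterrupted Era and the Optimal Envelope of the Spectrum}

We now drop the condition $w\geq1/3$. This is necessary physically, since a subdominant axion must gain on the radiation before it can drive a stiff era.

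Consider a reference Universe with constant $w=w_*$ and $q=q_*>0$. We call its time variable $\zeta$, and its value of $k/\mathcal H$ is $y=q_*\zeta$. Its mode function is
\begin{equation}\label{hstar}
h_*(\zeta)=\Gamma(\nu+1)\left(\frac2\zeta\right)^{\nu}J_\nu(\zeta)\,,\qquad \nu=\frac1{q_*}-\frac12\,,
\end{equation}
and $p_*$, $R_*$, $\theta_*$ are defined as before. If this era ends suddenly when $k/\mathcal H=x$, the amplification is
\begin{equation}\label{Sstar}
S_*(x)=\Gamma^2(\nu+1)\left(\frac{2q_*}{x}\right)^{2\nu}\left\{\left[J_\nu\!\left(\frac{x}{q_*}\right)-xJ_{\nu+1}\!\left(\frac{x}{q_*}\right)\right]^2+x^2J_\nu^2\!\left(\frac{x}{q_*}\right)\right\}.
\end{equation}
This is the known single era result \cite{FigueroaTanin,Soman}. For large $x$ it reduces to the standard power law \cite{BoyleSteinhardt,Barenboim},
\begin{equation}\label{asymptotic}
S_*(x)=C_*\,x^{\beta_*}\left[1+O(1/x)\right],\qquad C_*=\frac{\Gamma^2(\nu+1)}{\pi}\,(2q_*)^{2/q_*},
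\end{equation}
with $C_*\simeq1.11$ for $w_*=1/2$ and $C_*=4/\pi$ for $w_*=1$.

Our main result is the following. \emph{If $1/3\leq w_*\leq1$, every history with $w\leq w_*$ satisfies}
\begin{equation}\label{envelope}
S(k)\leq S_*(k/k_e)\qquad\text{for all }k>0\,.
\end{equation}
\emph{Equality at a single $k>0$ implies that $w=w_*$ throughout $\tau<\tau_e$, apart from isolated instants. If instead $-1/3<w_*\leq1/3$, every history with $w\geq w_*$ satisfies $S(k)\geq S_*(k/k_e)$.}

The proof has two steps. In the first we compare the two Universes at equal phase $\theta$, instead of at equal time. By Eq.~(\ref{positive}), $\theta_*$ has a positive derivative, and by Eq.~(\ref{Rtheta}) it grows from $0$ to $\infty$. We can therefore define $\zeta(z)$ and $\mu(z)>0$ by
\begin{equation}\label{match}
\theta_*(\zeta)=\theta(z)\,,\qquad (h,p)=\mu\,\big(h_*(\zeta),p_*(\zeta)\big)\,.
\end{equation}
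Equation (\ref{Rtheta}) gives $\dot\zeta=(1-\sin2\theta/x)/(1-\sin2\theta/y)$, and hence
\begin{align}
\frac{d}{dz}(x-y)&=q-q_*-\frac{q_*\sin2\theta}{x\,(y-\sin2\theta)}\,(x-y)\,,\label{D}\\
\frac{d\ln\mu}{dz}&=\frac{2\sin^2\theta}{x\,(y-\sin2\theta)}\,(x-y)\,.\label{mu}
\end{align}
The denominators are positive, by Eq.~(\ref{positive}) applied to the reference Universe. These equations hold for every history, even when $\theta(z)$ is not monotonic.

As $z\to0$, Eq.~(\ref{initial}) gives $\mu\to1$ and $y/x\to(2+q_*)/(2+q_0)$. If $q_0=q_*$, then $x=y$ on the whole initial interval. So for $q\leq q_*$ we have $x\leq y$ initially. Equation (\ref{D}) is linear in $x-y$ with a non-positive source, so this inequality persists. With Eq.~(\ref{mu}) we conclude that
\begin{equation}\label{order}
x\leq y\,,\qquad \mu\leq1\qquad\text{at all times, if }w\leq w_*\,.
\end{equation}
Both inequalities are reversed if $w\geq w_*$. The amplitude is now
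\begin{equation}\label{G}
A^2=\mu^2G(x,\zeta)\,,\qquad G(x,\zeta)=\big[h_*(\zeta)+xp_*(\zeta)\big]^2+x^2h_*^2(\zeta)\,.
\end{equation}
By definition $G(x,x/q_*)=S_*(x)$ and $G(y,\zeta)=S_*(y)$.

The second step concerns the reference solution alone. We claim that
\begin{equation}\label{lemma}
G(x,\zeta)\leq S_*(x)\qquad\text{for }0<x\leq y=q_*\zeta\,,\quad 1\leq q_*\leq2\,.
\end{equation}
Put $t=x/y$. Along the reference solution $d\ln S_*/d\ln y=\beta_*W$, with $0\leq\beta_*\leq1$, so Eq.~(\ref{window}) gives
\begin{equation}\label{growth}
S_*(x)\geq1\,,\qquad S_*(y)\leq t^{-(1+\sigma)}S_*(x)\,.
\end{equation}
At fixed $x$, the mode equation gives $\partial_\zeta G=-2B$, where $c=2t-1$ and
\begin{equation}\label{B}
B=xh_*^2+c\,p_*(h_*+xp_*)=(1-c)\,xh_*^2+c\,R_*^2\left(x-\frac12\sin2\theta_*\right).
\end{equation}
We shall also use the vector identity
\begin{equation}\label{convex}
(h_*+xp_*,\;xh_*)=(1-t)\,(h_*,\;0)+t\,(h_*+yp_*,\;yh_*)\,.
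\end{equation}
There are four cases.

(a) Let $t\geq1/2$. On the whole interval from $x/q_*$ to $\zeta$ we have $0\leq c\leq1$ and $x\geq y/2>\frac12\sin2\theta_*$. The second form of $B$ is non-negative, so $G$ does not increase from its initial value $S_*(x)$.

(b) Let $t<1/2$, $\theta_*\leq\pi/2$ and $h_*+xp_*\geq0$. The function $\cos\theta_*-x\sin\theta_*$ decreases on $[0,\pi/2]$, so $h_*+xp_*\geq0$ and $p_*\leq0$ at all earlier $\zeta$. Where $c<0$ the first form of $B$ is non-negative, and where $c\geq0$ case (a) applies. Again $G$ does not increase.

(c) Let $t<1/2$, $\theta_*\leq\pi/2$ and $h_*+xp_*<0$. Since $h_*\geq0$, Eq.~(\ref{convex}) gives $0>h_*+xp_*\geq t(h_*+yp_*)$. Therefore $G\leq t^2S_*(y)\leq t^{1-\sigma}S_*(x)\leq S_*(x)$.

(d) Let $t<1/2$ and $\theta_*>\pi/2$, so that $\zeta$ lies beyond the first zero of $h_*$. In this range the maxima of $|h_*|$ are at zeros of $J_{\nu+1}$, with $0\leq\nu\leq1/2$. The positive zeros of Bessel functions increase with the order \cite{Watson}, and the first positive zero of $J_1$ exceeds $3.83$. Moreover $|J_\nu(\zeta)|\leq\sqrt{2/(\pi\zeta)}$ for $|\nu|\leq1/2$ \cite{Szego}, and $\Gamma(\nu+1)\leq1$. Hence $|h_*|\leq\sqrt{2/(3.83\pi)}<0.41$. The triangle inequality in Eq.~(\ref{convex}), together with Eq.~(\ref{growth}) and $(1-\sigma)/2>0.39$, gives
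\begin{equation}
\sqrt{\frac{G}{S_*(x)}}\leq0.41\,(1-t)+t^{0.39}\,.
\end{equation}
The right hand side increases on $0<t\leq1/2$, and it is smaller than $0.97$ at $t=1/2$.

This proves Eq.~(\ref{lemma}). Combining it with Eqs.~(\ref{order}) and (\ref{G}), we find
\begin{equation}\label{instant}
A^2\leq\mu^2S_*(x)\leq S_*(x)\qquad\text{at all times},
\end{equation}
which at $\tau_e$ is Eq.~(\ref{envelope}). If $w<w_*$ on some interval before $\tau_e$, Eq.~(\ref{D}) makes $x-y$ strictly negative from then on. The zeros of $\sin\theta$ are isolated, so Eq.~(\ref{mu}) gives $\mu(\tau_e)<1$ and the inequality is strict.

For the lower bound we have $x\geq y$ and $\mu\geq1$. In this region $\partial_xG=R_*^2(2x-\sin2\theta_*)>0$. Also $S_*$ does not increase, because $\beta_*\leq0$ and $W>0$. Thus $A^2\geq G(y,\zeta)=S_*(y)\geq S_*(x)$, which completes the proof.

\subsection{Bounds in Terms of the Duration and the Energy of the Kination Eras}

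The envelope (\ref{envelope}) depends only on when the last era ends. For short eras a bound in terms of their duration is more useful. \emph{Every history satisfies}
\begin{equation}\label{duration}
\ln S(k)\leq(1+\sigma)\,L\qquad\text{for all }k>0\,,
\end{equation}
\emph{and $1+\sigma=1.2172\ldots$ cannot be replaced by a smaller constant.}

For $w\geq1/3$ this follows from Eq.~(\ref{window}). In general $W$ need not lie between $0$ and $1+\sigma$, so we replace $\ln A^2$ by a larger quantity whose growth we can control. We use Eq.~(\ref{match}) with radiation as the reference, so that $q_*=1$, $y=\zeta$, $h_*=\sin y/y$ and $S_*=1$. Define
\begin{equation}
Q=\begin{cases}\ln\mu^2\,,&x\leq y\,,\\ \ln A^2\,,&x>y\,.\end{cases}
\end{equation}
The two expressions agree at $x=y$, so $Q$ is locally Lipschitz in time. It tends to zero as $z\to0$, and $\ln A^2\leq Q$ by Eq.~(\ref{lemma}). Almost everywhere on the set $x\leq y$, Eq.~(\ref{mu}) gives $dQ/dN\leq0$.

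On the set $x>y$ we have $dQ/dN=(3w-1)W$. Here $W>0$ by Eq.~(\ref{Wtheta}), because $x>y>\sin2\theta$. To bound $W$ from above, hold $(h,p)$ fixed and let $\tilde x$ increase from $y$ to $x$. The vector $(h+\tilde xp,\tilde xh)$ starts at $\mu(\cos y,\sin y)$. Its length $\tilde A$ obeys $d\tilde A^2/d\tilde x=R^2(2\tilde x-\sin2\theta)>0$, so $\tilde A\geq\mu\geq|h|$. Its polar angle has the derivative $h^2/\tilde A^2$, which lies between $0$ and $1$. Hence $\psi$ equals, modulo $2\pi$, an angle between $y$ and $x$, and $W\leq1+\sigma$ follows as in Eq.~(\ref{window}).

In both regions $dQ/dN\leq(1+\sigma)\max(3w-1,0)$, and integration gives Eq.~(\ref{duration}). To see that the constant is optimal, take one stiff era of length $\Delta N\to0$ inside the radiation era, and the mode with $2x=4.4934\ldots$ at its onset. Equation (\ref{short}) then gives $\ln S/L\to1+\sigma$.

The amplification is also limited by the available energy. Let
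\begin{equation}
F=\frac{\rho\,a^4}{\rho_e\,a_e^4}
\end{equation}
be the total energy density in units of the final radiation density extrapolated backwards, and suppose that $F_{\max}=\sup F$ is finite. \emph{Every history with $|w|\leq1$ satisfies}
\begin{equation}\label{energy}
S(k)\leq4.4\,F_{\max}\qquad\text{for all }k>0\,.
\end{equation}
We do not claim that this constant is optimal.

Since $d\ln F/dN=1-3w$, Eq.~(\ref{Apsi}) gives $d\ln(FA^2)/dN=-(q-1)\sin2\psi/x$. For $-1\leq q\leq2$ we have $|q-1|\leq(5-q)/3$, and also $q\,dN/x=-d(1/x)$. So for any time $\tau_1$ and any later time $\tau_2\geq\tau_e$,
\begin{equation}\label{tail}
\left|\ln\frac{S}{F_1A_1^2}\right|\leq\frac53\int_{N_1}^{N_2}\frac{dN}{x}-\frac1{3x_1}+\frac1{3x_2}\,.
\end{equation}
The variable $\xi=x\sqrt{F/F_{\max}}\leq x$ is proportional to $a$. Choose $\tau_1$ so that $\xi=3/2$, and let $\tau_2\to\infty$. Then $x_1\geq3/2$, $F_1=F_{\max}\,(3/(2x_1))^2$, and the integral is at most $2/3$. Using Eqs.~(\ref{instant}) and (\ref{growth}) with $w_*=1$, we get
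\begin{equation}
\frac{S}{F_{\max}}\leq S_*(3/2)\left(\frac{3}{2x_1}\right)^{1-\sigma}\exp\left(\frac{10}{9}-\frac1{3x_1}\right).
\end{equation}
The right hand side decreases for $x_1\geq3/2$. With $J_0(3/4)=0.86424$ and $J_1(3/4)=0.34924$ one has $S_*(3/2)<1.80$, and $1.80\,e^{8/9}<4.4$, which proves Eq.~(\ref{energy}).

\subsection{Implications for the Higgs Portal Signal in Future Interferometers}

We now apply these results to the Higgs portal axion, in three stages.

First, let us accept the background assumed in Ref.~\cite{Oikonomou} for a high reheating temperature, namely $w=1/2$ and $k_j=(6.5,\,10,\,15)\times10^{10}\,$Mpc$^{-1}$. We identify $k_e$ with the smallest $k_j$, where Eq.~(\ref{product}) starts to rise. At $k=6.5\times10^{13}\,$Mpc$^{-1}$, that is $f\simeq0.1\,$Hz, Eq.~(\ref{product}) gives about $210$ for two eras and $2400$ for three. Equations (\ref{envelope}) and (\ref{asymptotic}) give
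\begin{equation}
S\leq S_*(10^3)\simeq17.6
\end{equation}
for any number of eras of any length. If there are three eras of one $e$-folding each, Eq.~(\ref{overshoot}) gives $S<5.1$ at all frequencies.

Second, let us ask what a dark matter axion can do. We take $\tau_e$ at the temperature $T_e=5\,$MeV, where the plasma has $g_e=10.75$ degrees of freedom. We assume that the plasma has $w\leq1/3$ and that the axion, with energy fraction $\Omega_a$, has $w\leq1$. Then the total EoS parameter obeys $3w-1\leq2\Omega_a$. In particular $w=1/2$ requires $\Omega_a\geq1/4$. If no stiff era precedes radiation domination, Eq.~(\ref{duration}) becomes
\begin{equation}\label{fraction}
\ln S\leq2(1+\sigma)\int^{N_e}\Omega_a\,dN\,.
\end{equation}
Suppose that the axion energy per unit entropy never exceeds the observed dark matter value $\rho_{\rm DM}/s\simeq0.44\,$eV \cite{Planck}. The plasma density is at least $3sT/4$, so $\Omega_a\leq0.59\,{\rm eV}/T$. Conservation of entropy, with at most $106.75$ degrees of freedom, gives $1/T\leq2.2\,a/(a_eT_e)$. Equation (\ref{fraction}) then yields $S<1+10^{-6}$, however often the axion rolls.

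Third, let us allow the axion to do anything compatible with $|w|\leq1$ between the electroweak breaking, at $\tau_i$, and $\tau_e$. It may dominate, drive inflation and decay into the plasma. We write $k_i=\mathcal H(\tau_i)$. The condition $w\geq-1$ gives $H\leq H_i$, and $w\leq1$ gives $H\leq H_e(a_e/a)^3$. Thus
\begin{equation}
\mathcal H\leq\min\left(aH_i\,,\;k_e\frac{a_e^2}{a^2}\right).
\end{equation}
The two branches meet, between $a_i$ and $a_e$, at the value $k_p=k_e(H_i/H_e)^{2/3}$. Integrating them gives
\begin{equation}
\int_{N_i}^{N_e}\mathcal H\,dN\leq(k_p-k_i)+\frac12(k_p-k_e)\,,
\end{equation}
so Eq.~(\ref{tail}) becomes
\begin{equation}\label{late}
\left|\ln\frac{S}{F_iA_i^2}\right|\leq\frac1k\left(\frac52k_p-2k_i-\frac12k_e\right)\leq\frac{5k_p}{2k}\,.
\end{equation}
If $w\leq1/3$ before the breaking, then $A_i\leq1$ by Eq.~(\ref{instant}). If the plasma carries the energy at both $\tau_i$ and $\tau_e$, then
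\begin{equation}
F_i=\left(\frac{g_e}{g_i}\right)^{1/3}\left(\frac{s_ia_i^3}{s_ea_e^3}\right)^{4/3}\leq\left(\frac{g_e}{g_i}\right)^{1/3}
\end{equation}
by the second law. The last expression is the height of the high frequency plateau in the standard cosmology. We take $T_i=160\,$GeV, which gives a weaker bound than the $100\,$GeV of Ref.~\cite{Oikonomou}, and $g_i=106.75$. Then $H_i/H_e\simeq3.2\times10^9$, the wavenumber $k_e$ corresponds to $f_e\simeq9.1\times10^{-11}\,$Hz, and $k_p$ corresponds to $2.0\times10^{-4}\,$Hz. We obtain
\begin{equation}\label{nogo}
S(f)\leq\left(\frac{g_e}{g_i}\right)^{1/3}\exp\left(\frac{5\times10^{-4}\,{\rm Hz}}{f}\right).
\end{equation}
An axion abundance before the breaking multiplies this bound by at most $e^{(1+\sigma)L_i}/[1-\Omega_a(\tau_i)]$, where $L_i$ is the part of $L$ accumulated before $\tau_i$. This factor is negligible for the dark matter axion considered above.

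The excess over the standard plateau is therefore at most about $0.5\%$ at $0.1\,$Hz, and about $18\%$ at $3\,$mHz. The enhancement by orders of magnitude found in Ref.~\cite{Oikonomou} at these frequencies cannot be produced between the electroweak breaking and nucleosynthesis. This conclusion does not depend on the form of the potential (\ref{potential}).

\section{An Extreme Scenario: A Vacuum Dominated Axion Era Followed by Kination}

The maximizer in Eq.~(\ref{envelope}) is stiff from the start. One might hope for a smaller envelope if the Universe starts in radiation domination and has the same $\rho a^4$ before and after the axion eras. We show here that this is not the case.

Take radiation until $\tau_i$, then $w=-1$ for $n$ $e$-foldings, then $w=1$ for $2n$ $e$-foldings, and then radiation again. This idealizes an axion which stays frozen until it dominates and then falls freely. We do not claim that the potential (\ref{potential}) realizes it. For this history $F_i=1$ and $k_e=k_ie^{-3n}$.

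Let $n\to\infty$ at fixed $k/k_e$. Kination begins at $z_1\leq2k/k_i\to0$. The equation $d(a^2p)/dz=-a^2h$, with $|h|\leq1$, gives $|p_1|\leq z_1$ and $|1-h_1|\leq z_1^2/2$. During kination $h=c_JJ_0(x/2)+c_YY_0(x/2)$. Matching at $\zeta_1=ke^{-n}/(2k_i)\to0$, we find
\begin{equation}
c_J=-\frac{\pi\zeta_1}{2}\big[h_1Y_1(\zeta_1)+p_1Y_0(\zeta_1)\big]\to1\,,\qquad
c_Y=\frac{\pi\zeta_1}{2}\big[h_1J_1(\zeta_1)+p_1J_0(\zeta_1)\big]\to0\,.
\end{equation}
Hence $S(k)\to S_*(k/k_e)$ with $w_*=1$.

Between the electroweak breaking and nucleosynthesis there is room for $k_i/k_e\simeq5\times10^4$. This corresponds to about seven $e$-foldings of kination, within the limit of Ref.~\cite{Eroncel}. The limit above describes the frequencies well below $f_i\simeq4\times10^{-6}\,$Hz, so this is the range in which post-electroweak kination can have a large effect.

Let us finally state the ceiling in absolute terms. Suppose that the primordial spectrum is not blue, so that $\mathcal P_T\leq2.1\times10^{-9}\,r$. We use $h_0^2\Omega_r\simeq4.2\times10^{-5}$, where $h_0$ is the reduced Hubble constant, and $\mathcal G_e\simeq0.83$. For $f\gg f_e$, every history with $w\leq1$ then obeys
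\begin{equation}
h_0^2\,\Omega_{\rm gw}(f)\leq3.1\times10^{-15}\,r\,S_*(f/f_e)\simeq4.3\times10^{-5}\,r\,\frac{f}{\rm Hz}\,.
\end{equation}
For $r\leq0.036$ \cite{BICEP} this is about $1.6\times10^{-14}$ at $10\,$nHz.

\section{A Complementary Calculation: Exact Sum Rules for the Energy Spectrum}

The factors due to different eras do not simply multiply at a given frequency. There is however an integrated sense in which they do. \emph{For every history with $w_0=1/3$,}
\begin{align}
\int_0^\infty\frac{dk}{k^2}\,\ln S(k)&=\frac\pi2\int(3w-1)\,d\tau\,,\label{sum1}\\
\lim_{\Lambda\to\infty}\int_0^\Lambda dk\,\ln\frac{S(k)}{F_0}&=-\frac\pi4\int(3w-1)\,\mathcal H^2\,d\tau\,,\label{sum2}
\end{align}
\emph{where $F_0=S(\infty)$ is the initial value of $F$.} Neither relation requires $3w-1$ to be small. The second is the first trace formula of Buslaev and Faddeev \cite{Buslaev} written in cosmological variables. The first follows by the same method at low frequency.

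The function $u=ah/a'(0)$ obeys $u''+(k^2-V)u=0$, with $u(0)=0$ and $u'(0)=1$. The potential $V=a''/a=(1-3w)\mathcal H^2/2$ is bounded and has compact support. Define
\begin{equation}\label{Jost}
\mathcal J(k)=e^{ik\tau_e}\left[h+\frac{h'-ikh}{k_e}\right]_{\tau_e}=\sqrt{F_0}\left(1+\int_0^{\tau_e}e^{ik\tau}\,V\,u\,d\tau\right).
\end{equation}
The second form follows from $[e^{ik\tau}(u'-iku)]'=e^{ik\tau}Vu$ and $\sqrt{F_0}=a'(0)/a'(\tau_e)$. Thus $\mathcal J/\sqrt{F_0}$ is the Jost function of $V$. It is entire, and for real $k$ we have $\mathcal J(k)\mathcal J(-k)=|\mathcal J(k)|^2=S(k)$.

The function $\mathcal J$ has no zeros with ${\rm Im}\,k\geq0$. Indeed, at a zero $k=i\kappa$ we would have $h'=-(\kappa+k_e)h$ at $\tau_e$, with $h_e=h(\tau_e)\neq0$. Multiplying $(a^2h')'=\kappa^2a^2h$ by $\bar h$ and integrating gives
\begin{equation}
\kappa^2\int_0^{\tau_e}a^2|h|^2d\tau+\kappa\,a_e^2|h_e|^2+\left(k_ea_e^2|h_e|^2+\int_0^{\tau_e}a^2|h'|^2d\tau\right)=0\,.
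\end{equation}
All three coefficients are positive, so ${\rm Re}\,\kappa<0$. Hence $\ln\mathcal J$ is analytic in the closed upper half plane, and we choose it real on the positive imaginary axis.

For small $k$, both $h-1$ and $h'$ are $O(k^2)$, so
\begin{equation}\label{smallk}
\ln\mathcal J=-ik\left(\frac1{k_e}-\tau_e\right)+O(k^2)\,,\qquad \frac1{k_e}-\tau_e=\int_0^{\tau_e}(q-1)\,d\tau\,.
\end{equation}
For large $k$ we use the integral equation for $m=e^{ik\tau}u$,
\begin{equation}
m(\tau)=K(\tau)+\int_0^\tau K(\tau-\tilde\tau)\,V(\tilde\tau)\,m(\tilde\tau)\,d\tilde\tau\,,\qquad K(\tau)=\frac{e^{2ik\tau}-1}{2ik}\,.
\end{equation}
In the upper half plane $|K|\leq1/|k|$, so $m=K+O(k^{-2})$. By the Riemann--Lebesgue lemma,
\begin{equation}\label{largek}
\ln\frac{\mathcal J}{\sqrt{F_0}}=\frac{i}{2k}\int V\,d\tau+o(1/k)
\end{equation}
uniformly in that half plane.

Now integrate $k^{-2}\ln\mathcal J$ along the real axis, passing above the origin, and close the contour with a large semicircle. The large semicircle contributes nothing in the limit. By Eq.~(\ref{smallk}) the small one contributes $-\pi\int(q-1)\,d\tau$. The total vanishes, which is Eq.~(\ref{sum1}). Next integrate $\ln(\mathcal J/\sqrt{F_0})$ around the same contour. By Eq.~(\ref{largek}) the large semicircle contributes $-(\pi/2)\int V\,d\tau$, which gives Eq.~(\ref{sum2}).

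The same construction bears on a question raised at the end of Ref.~\cite{Oikonomou}, namely whether different histories can be told apart. For a bounded, compactly supported potential on the half line with a Dirichlet condition and no bound states, the modulus of the Jost function on the real axis determines the spectral measure. The spectral measure in turn determines the potential \cite{Marchenko,Chadan}. There are no bound states here, since $\mathcal J$ has no zeros in the upper half plane. So $S(k)$ determines $F_0$ and $V$, and the equation $a''=Va$ with $a(0)=0$ then determines $w(\tau)$. Distinct histories with $w_0=1/3$ never give the same $S(k)$. This statement concerns exact data at all frequencies, and it says nothing about the stability of the reconstruction.

\section{Conclusions and Discussion}

In this work we determined the largest amplification of the inflationary gravitational waves that is compatible with a ceiling $w\leq w_*$ on the EoS parameter, for $1/3\leq w_*\leq1$. It is attained, at all frequencies simultaneously, by one uninterrupted era. Splitting that era, timing the pieces to resonate, or inserting intervals of accelerated expansion always lowers the signal. We also found the optimal linear bound on $\ln S$ in terms of the stiff duration $L$, a bound in terms of the available energy, and two exact sum rules.

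For the Higgs portal axion, these results replace the product formula of Ref.~\cite{Oikonomou} and reverse its main phenomenological conclusion. Kination eras between the electroweak breaking and nucleosynthesis cannot appreciably raise the signal in the DECIGO and BBO band. They can raise it substantially in the nHz to $\mu$Hz range, but by Eq.~(\ref{energy}) only if the energy density far exceeds the extrapolated radiation density for some time.

Our results have a definite scope. They concern the linear propagation of inflationary modes in general relativity without anisotropic stress. They do not restrict waves sourced by a phase transition or by axion inhomogeneities, and a blue primordial spectrum simply multiplies $S$ in Eq.~(\ref{omega}). The numbers quoted for $T_e=5\,$MeV assume a standard evolution below that temperature, so they do not cover stiff eras after nucleosynthesis. We have not found the best constant in Eq.~(\ref{energy}), or the exact maximum of $S$ when both $w_*$ and a finite $L$ are prescribed. These two problems remain open.

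\end{document}
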